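\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand\Z{{\mathbb Z}}

\begin{document}

\title{The order of the Mennicke groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the order of the Mennicke group $\langle x,y,z\,|\,x^y=x^a,\,y^z=y^b,\,z^x=z^c\rangle$, valid for all integers $a,b,c$. More generally, we find the order of the largest finite quotient of a triangle of Baumslag--Solitar groups with coprime pairs of parameters, together with its second derived subgroup and the orders of its generators.
\end{abstract}

\maketitle

\section{Introduction}

In 1959, Mennicke \cite{Me} found the first finite groups that need three generators and can be defined by three relations. They belong to the family
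$$
M(a,b,c)=\langle x,y,z\,|\,x^y=x^a,\ y^z=y^b,\ z^x=z^c\rangle,\qquad a,b,c\in\Z.
$$
We determine the order of every member of this family. If $g=\gcd(a-1,b-1,c-1)$, then
\begin{equation}\label{formula}
\begin{split}
|M(a,b,c)|={}&\big|a^{|b-1|}-1\big|\cdot\big|b^{|c-1|}-1\big|\cdot\big|c^{|a-1|}-1\big|\\
&\times\gcd\big(g^3,\ 3(a-1)(b-1),\ 3(b-1)(c-1),\ 3(c-1)(a-1)\big),
\end{split}
\end{equation}
where the value $0$ on the right means that the group is infinite.

We have three reasons for this study. The first is the age of the problem. Mennicke treated the case $a=b=c$ (see \cite{AA} for a correction). Finiteness for unequal parameters was investigated by Macdonald and Wamsley \cite{W}, Schenkman \cite{S} and Jabara \cite{Ja}, and the order was bounded from above in \cite{JR,AA,Ja}. Exact values have been available only for special parameters. Montoya Ocampo and Szechtman \cite{MS}, who computed the orders of the one-parameter Macdonald groups, cite the Mennicke groups to illustrate how hard such questions can be for finite groups of deficiency zero. The two-parameter Macdonald groups and some Wamsley groups have since been studied in \cite{Sz,PS}.

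The second is that our method applies to the larger family
$$
G=\langle x_1,x_2,x_3\,|\,(x_i^{m_i})^{x_{i+1}}=x_i^{n_i},\ i=1,2,3\rangle,
$$
considered by Post \cite{P}, Neumann \cite{N} and Allcock \cite{Al}. Here and below, indices are read modulo 3. Put
$$
d_i=|n_i-m_i|,\qquad e_i=\big|n_i^{d_{i+1}}-m_i^{d_{i+1}}\big|,\qquad g=\gcd(d_1,d_2,d_3),
$$
$$
h=\gcd\Big(g,\ \frac{3d_1d_2}{g^2},\ \frac{3d_2d_3}{g^2},\ \frac{3d_3d_1}{g^2}\Big).
$$
The closest earlier result is due to Allcock \cite[Theorems 2 and 15]{Al}. For coprime pairs $(m_i,n_i)\neq(\pm1,\pm1)$ of nonzero integers, he proved that $G$ has a largest finite quotient $Q$, that $G=Q$ if one of the six parameters is $1$, and that $|Q|$ is $e_1e_2e_3$ times some divisor of $(d_1d_2d_3)^2$. He left this divisor undetermined, remarking that it seems to depend delicately on the valuations of the $d_i$. Theorem \ref{main} shows that it is $g^2h$. We do not decide whether $G$ itself is finite when no parameter is $\pm1$.

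The third concerns the derived series. The subgroup $Q''$ is central \cite{Ja,Al}. Allcock showed that it is trivial when $g=1$, and found by computer that it is nontrivial for $M(4,4,4)$. We prove that $Q''$ is always cyclic of order $h$.

Two ideas come from earlier work. One is to obtain a lower bound by killing one generator at a time, as in \cite[Theorem 15]{Al}. The other is to obtain relations by collecting a word in two ways, as in \cite[Lemma 3]{Al}. We add a one-parameter family of such relations that becomes linear in a suitable abelian subgroup, and a permutation group showing that there is no further collapse. No machine computation is used.

Section \ref{secval} collects some $p$-adic congruences. The factor $e_1e_2e_3$ is accounted for in Section \ref{secR}, and Section \ref{secred} reduces the problem to $p$-groups. These are bounded in Section \ref{secup}. The structure of $Q$ is given in Section \ref{secQ}, and (\ref{formula}) is proved in Section \ref{secM}. The construction showing that the bound of Section \ref{secup} is attained occupies the appendix.

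We write $u^w=w^{-1}uw$ and $[u,w]=u^{-1}u^w$, and we compose maps from left to right. For a prime $p$, the ring of $p$-adic integers is $\Z_p$, its valuation is $v$, and $n_p$ denotes the $p$-part of a positive integer $n$. (Only the parameters $n_1,n_2,n_3$ carry numerical subscripts.) Elements of finite $p$-groups may be raised to exponents in $\Z_p$. The generators $x_1,x_2,x_3$, and their images in any quotient, are also called $x,y,z$.

Except in Section \ref{secM}, we assume that
\begin{equation}\label{hyp}
\gcd(m_i,n_i)=1\ \text{ for all } i,\qquad e_1e_2e_3\neq0.
\end{equation}
Note that $d_i$ divides $e_i$, so $d_i\neq0$.

\section{Valuation calculations}\label{secval}

In this section, in Section \ref{secup} and in the appendix, $p$ is a prime factor of $g$. Then $p\nmid m_in_i$, so
$$
a=n_1/m_1,\qquad b=n_2/m_2,\qquad c=n_3/m_3
$$
lie in $1+p\Z_p$. The numbers $A=a-1$, $B=b-1$, $C=c-1$ are unit multiples of $d_1,d_2,d_3$. Set
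$$
q=g_p,\qquad r=(gh)_p.
$$
Then $q$ divides $A$, $B$ and $C$. After a cyclic shift of the indices we may assume that $v(A)=v(q)$, and we do so. The definition of $h$ then gives
\begin{equation}\label{r}
r\Z_p=q^2\Z_p+3B\Z_p+3C\Z_p.
\end{equation}

For $u\in1+p\Z_p$ and $t\in\Z_p$, the binomial series defines $u^t$, and we have $u^t-1=(u-1)[t]_u$, where
\begin{equation}\label{binom}
[t]_u=\sum_{j\geq1}\binom tj(u-1)^{j-1}\equiv t+\binom t2(u-1)\mod (u-1)^2.
\end{equation}
In particular, $u^t\equiv1\mod q^2$ whenever $q$ divides both $u-1$ and $t$. Define
$$
\xi=a^b-a,\qquad \eta=b^c-b,\qquad \zeta=c^a-c.
$$

\begin{lemma}\label{val}
{\rm (a)} The numbers $\xi,\eta,\zeta$ are unit multiples of $e_1,e_2,e_3$, and are divisible by $q^2$.

{\rm (b)} Let $k\in\Z_p$ and $s=b^k$. Then $\phi(k)=(a^s-a)/\xi$ and $\psi(k)=(s^c-s)/\eta$ lie in $\Z_p$, and
$$
\phi(k)\equiv k+\binom k2B,\qquad \psi(k)\equiv k+2\binom k2B\mod q^2.
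$$

{\rm (c)} The numbers $\nu=(1-b^{-\zeta})/\eta$ and $\mu=(1-a^{-\eta})/\xi$ lie in $\Z_p$, and
$$
\nu\equiv A+\binom A2C,\qquad \mu\equiv C+\binom C2B\mod q^2.
$$

{\rm (d)} We have $\nu\equiv A$ and $\mu\equiv C\mod r$.

Parts {\rm (a)--(c)} remain true after any cyclic shift of the indices.
\end{lemma}

\begin{proof}
The proofs of (a)--(c) use only that $q$ divides $A,B,C$, which justifies the last statement.

(a) We have $\xi=a(a^B-1)$ and $e_1=\pm m_1^{d_2}(a^{d_2}-1)$. As $B/d_2$ is a unit, so is $[B/d_2]_u$ for $u=a^{d_2}$. Thus $a^B-1$ is a unit multiple of $a^{d_2}-1$. Moreover, $a^B\equiv1\mod q^2$.

(b) Since $s-1=B[k]_b$, we have $\phi(k)=\big[[k]_b\big]_{a^B}$. Likewise $\psi(k)=b^{k-1}[k]_{b^C}$. As $a^B\equiv b^C\equiv1$ and $B^2\equiv0\mod q^2$, (\ref{binom}) gives
$$
\phi(k)\equiv[k]_b\equiv k+\binom k2B,\qquad \psi(k)\equiv kb^{k-1}\equiv k+k(k-1)B\mod q^2.
$$

(c) We have $-\zeta=Ct$ with $t=-c[A]_c$, and $\eta=b(b^C-1)$. Therefore
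$$
\nu=-b^{-1}[t]_{b^C}\equiv b^{-1}c[A]_c\mod q^2.
$$
Here $[A]_c\equiv A+\binom A2C\mod q^2$ is divisible by $q$, and $b^{-1}c\equiv1\mod q$. This proves the claim for $\nu$. The claim for $\mu$ is a cyclic shift of it.

(d) If $p$ is odd, then $\binom A2C$ and $\binom C2B$ are divisible by $q^2$. If $p=2$, then $r$ divides $B$ and $C$, by (\ref{r}). In both cases (d) follows from (c).
\end{proof}

\section{A first quotient of $G$}\label{secR}

\begin{lemma}\label{prod}
Let $F$ be a quotient of $G$ in which $x,y,z$ have finite order. Then $x_{i+1}$ normalizes $\langle x_i\rangle$ for all $i$, and $F=\langle x\rangle\langle y\rangle\langle z\rangle$. Thus $F$ is finite. Moreover, $F'$ is nilpotent.
\end{lemma}

\begin{proof}
The elements $x_i^{m_i}$ and $x_i^{n_i}$ are conjugate, so the order of $x_i$ has the same greatest common divisor with $m_i$ as with $n_i$. By (\ref{hyp}) this divisor is 1. Hence both elements generate $\langle x_i\rangle$, which is therefore normalized by $x_{i+1}$. It follows that $\langle x\rangle,\langle y\rangle,\langle z\rangle$ permute in pairs, so their product is $F$.

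A finite product of pairwise permutable cyclic subgroups is supersolvable, and a finite supersolvable group has a nilpotent derived subgroup \cite[VI.10.1 and VI.9.1]{H}.
\end{proof}

\begin{prop}\label{R}
The group $G$ has a metabelian quotient $R$ of order $e_1e_2e_3$, in which $x_1^{k_1}x_2^{k_2}x_3^{k_3}=1$ if and only if $e_i\mid k_i$ for all $i$.
\end{prop}

\begin{proof}
The integer $e_i$ is coprime to $m_i$ and to $n_i$, and $(n_i/m_i)^{d_{i+1}}\equiv1\mod e_i$. So there is a semidirect product $R_i=\langle u_i\rangle\rtimes\langle w_i\rangle$ of cyclic groups of orders $e_i$ and $d_{i+1}$, with $(u_i^{m_i})^{w_i}=u_i^{n_i}$. The assignment
$$
x_i\mapsto u_i,\qquad x_{i+1}\mapsto w_i,\qquad x_{i+2}\mapsto1
$$
preserves the defining relations of $G$. Let $R$ be the image of $G$ in $R_1\times R_2\times R_3$. It is metabelian, and $x_i^{e_i}=1$ in $R$ because $d_i\mid e_i$. The image of $x_1^{k_1}x_2^{k_2}x_3^{k_3}$ is
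$$
(u_1^{k_1}w_1^{k_2},\ u_2^{k_2}w_2^{k_3},\ w_3^{k_1}u_3^{k_3}),
$$
which determines each $k_i$ modulo $e_i$. Now apply Lemma \ref{prod}.
\end{proof}

\section{Reduction to $p$-groups}\label{secred}

\begin{prop}\label{red}
Let $F$ be a finite quotient of $G$, and let $p$ be any prime. If $p\mid g$, then $F$ has a quotient of order $|F|_p$. If $p\nmid g$, then $|F|_p$ divides $e_1e_2e_3$.
\end{prop}

\begin{proof}
Factoring out the largest normal $p'$-subgroup does not change $|F|_p$, so we may assume that this subgroup is trivial. Then $F'$ is a $p$-group, by Lemma \ref{prod}.

Write $x_i=s_it_i$, where $s_i$ is the $p$-part and $t_i$ the $p'$-part of $x_i$. We have $[t_i,x_{i+1}]\in\langle t_i\rangle\cap F'=1$. Thus $t_i$ commutes with $x_i$ and $x_{i+1}$, and normalizes $\langle s_{i+2}\rangle$. Consequently $T=\langle t_1,t_2,t_3\rangle$ is an abelian $p'$-group normalizing the $p$-subgroup $S=\langle s_1\rangle\langle s_2\rangle\langle s_3\rangle$. Hence $F=ST$ and $|S|=|F|_p$. We need four observations.

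(i) \emph{If $p\mid d_i$, then $t_{i+1}$ centralizes $s_i$.} Indeed, $n_i/m_i\equiv1\mod p$, so $x_{i+1}$ induces on $\langle s_i\rangle$ an automorphism of $p$-power order.

(ii) \emph{If $p\nmid d_i$, then $s_i$ centralizes $x_{i-1}$.} We may suppose $s_i\neq1$. Then $x_{i+1}$ acts nontrivially on $\langle s_i\rangle/\langle s_i^p\rangle$, while $s_{i+1}$ acts trivially. So $t_{i+1}$ acts nontrivially, and $[s_i,t_{i+1}]$ generates $\langle s_i\rangle$. This commutator centralizes $\langle x_{i-1}\rangle$, since $s_i$ normalizes that subgroup and $t_{i+1}$ centralizes it.

(iii) \emph{We have $x_i^{d_i}\in F'$ and $x_i^{d_i}=s_i^{d_i}$.} The first claim follows from the defining relations. The second holds because $F'$ is a $p$-group.

(iv) \emph{If $x_{i+1}^{d_{i+1}}$ centralizes $s_i$, then $s_i^{e_i}=1$.} Indeed, for $d\geq1$, conjugation by $x_{i+1}^d$ sends the $m_i^d$-th power of $s_i$ to its $n_i^d$-th power.

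If $p\mid g$, then $T$ is central by (i), and therefore trivial. So $F=S$.

Suppose that $p\nmid g$, say $p\nmid d_3$. By (ii), $s_3$ centralizes $x_2$. Then $\langle s_3\rangle$ is a cyclic normal subgroup, so it is centralized by $F'$. By (iii) and (iv), $s_3^{e_3}=1$. Also $x_3^{d_3}=s_3^{d_3}$ centralizes $s_2$, so $s_2^{e_2}=1$.

If $p\nmid d_2$, then $x_2^{d_2}=s_2^{d_2}$ centralizes $s_1$, by (ii). If $p\mid d_2$, then $t_3$ and $s_3$ both centralize $s_2$, so $x_2^{d_2}=s_2^{d_2}=1$. In either case (iv) gives $s_1^{e_1}=1$. Hence $|S|$ divides $e_1e_2e_3$.
\end{proof}

\section{An upper bound for the order of a $p$-quotient}\label{secup}

We return to the notation of Section \ref{secval}. Let $L$ be the $\Z/q^2\Z$-module with generators $X,Y,Z$ and defining relations
\begin{equation}\label{L}
X+Y+Z=0,\qquad A(X-Y)=B(Y-Z)=C(Z-X)=0.
\end{equation}

\begin{lemma}\label{lemL}
Put $U=X-Y$. Then $L=\langle U\rangle\oplus\langle Y\rangle$, where $U$ has order $q$ and $Y$ has order $r$.
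\end{lemma}

\begin{proof}
Eliminating $Z$, we find $Y-Z=U+3Y$ and $Z-X=-2U-3Y$. So the defining relations become $qU=0$ and $q^2Y=3BY=3CY=0$. Now use (\ref{r}).
\end{proof}

\begin{prop}\label{upper}
Let $P$ be a quotient of $G$ that is a finite $p$-group. Put
$$
X=x^\xi,\qquad Y=y^\eta,\qquad Z=z^\zeta,\qquad N=\langle X,Y,Z\rangle.
$$
Then $N$ is an abelian normal subgroup of $P$. It is an image of $L$, with $X,Y,Z$ corresponding to the generators of the same names, and $|P/N|$ divides $(e_1e_2e_3)_p$. In particular, $|P|$ divides $(e_1e_2e_3g^2h)_p$.
\end{prop}

\begin{proof}
In $P$ we have $x^y=x^a$, $y^z=y^b$ and $z^x=z^c$. Thus, for all $i,j,k\in\Z_p$,
$$
x^iy^j=y^jx^{ia^j},\qquad z^ky^j=y^{jb^{-k}}z^k,\qquad z^kx^i=x^iz^{kc^i}.
$$
Let $k\in\Z_p$ and $s=b^k$. We multiply both sides of $xy=yx^a$ on the left by $z^{-k}$, and collect:
$$
z^{-k}xy=xy^{s^c}z^{-kc}=y^sx^{a^s}y^{s^c-s}z^{-kc},\qquad z^{-k}yx^a=y^sx^az^{-kc^a}.
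$$
Comparison gives $x^{a^s-a}\,y^{s^c-s}\,z^{k(c^a-c)}=1$, that is,
\begin{equation}\label{key}
X^{\phi(k)}Y^{\psi(k)}Z^k=1,\qquad k\in\Z_p.
\end{equation}
The case $k=1$ reads $XYZ=1$.

Next, $X^y=X^a$, $Y^y=Y$ and $Z^y=y^{b^{-\zeta}-1}Z=Y^{-\nu}Z$. So $y$ normalizes $N$. By symmetry, so do $x$ and $z$. Lemmas \ref{val}(a) and \ref{prod} now show that $|P/N|$ divides $(e_1e_2e_3)_p$.

Conjugating $XYZ=1$ by $y$ yields $X^aY^{-\nu}YZ=1$. Since $YZ=X^{-1}$, this means
\begin{equation}\label{XA}
X^A=Y^\nu.
\end{equation}
Hence $X^A$ commutes with $y$, which gives $X^{A^2}=1$. By symmetry, $Z^{C^2}=1$.

As $v(A)=v(q)$, we have $X^{q^2}=1$. Moreover, $X^Y=X^{a^\eta}$ and $a^\eta\equiv1\mod q^2$. Therefore $N=\langle X,Y\rangle$ is abelian.

We claim that $N^{q^2}=1$. If $v(C)=v(q)$, then $Z^{q^2}=1$ and the claim follows from $N=\langle X,Z\rangle$. If $v(C)>v(q)$, then $v(\nu)=v(q)$ by Lemma \ref{val}(c), and (\ref{XA}) gives $Y^{q^2}=1$. This proves the claim.

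Write $N$ additively. By Lemma \ref{val}(b) and $X+Y+Z=0$,
\begin{equation}\label{linear}
\phi(k)X+\psi(k)Y+kZ=\binom k2B(X+2Y)=\binom k2B(Y-Z).
\end{equation}
So the case $k=2$ of (\ref{key}) says that $B(Y-Z)=0$. The cyclic shifts of (\ref{key}) and of Lemma \ref{val}(b) are also valid, and they give $C(Z-X)=0$ and $A(X-Y)=0$. Thus $N$ is an image of $L$, whose order is $qr=(g^2h)_p$.
\end{proof}

\section{Order and structure of $Q$}\label{secQ}

\begin{theorem}\label{main}
Assume {\rm (\ref{hyp})}. Then $G$ has a finite quotient $Q$ through which every homomorphism from $G$ to a finite group factors, and the following hold.

{\rm (a)} The order of $Q$ is $e_1e_2e_3\,g^2h$.

{\rm (b)} The subgroup $K=\langle x_1^{e_1},x_2^{e_2},x_3^{e_3}\rangle$ is normal in $Q$, with $Q/K\cong R$ and $K\cong\Z/g\Z\times\Z/gh\Z$.

{\rm (c)} The subgroup $Q''$ is central and cyclic of order $h$.

{\rm (d)} The order of $x_i$ in $Q$ is $e_igh/2$ if $h$ is even and $d_{i+1}/g$ is odd, and is $e_igh$ otherwise.
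\end{theorem}

\begin{proof}
(a) Put $n=e_1e_2e_3g^2h$. By Propositions \ref{red} and \ref{upper}, the order of every finite quotient of $G$ divides $n$. For each prime $p\mid g$, Theorem \ref{model} provides a quotient $P_p$ of $G$ of order $n_p$. Let $Q$ be the image of $G$ in
$$
R\times\prod_{p\mid g}P_p.
$$
Then $|Q|$ is divisible by $e_1e_2e_3$ and by each $|P_p|$. Since $h\mid g$, it is divisible by $n$, so $|Q|=n$.

If $F$ is any finite quotient of $G$, then the image of $G$ in $Q\times F$ has order at most $n$ and projects onto $Q$. That projection is therefore an isomorphism, and $G\to F$ factors through $Q$.

(b) By Lemma \ref{prod} and Proposition \ref{R}, $K$ is the kernel of $Q\to R$. So $K$ has order $g^2h$ and embeds in $\prod P_p$. Its image in $P_p$ is the subgroup $N$ of Proposition \ref{upper}, by Lemma \ref{val}(a). As $|P_p|=n_p$, we must have $N\cong L$. Thus $K$ is the direct product of these subgroups, and Lemma \ref{lemL} gives its structure.

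(c) Fix $p\mid g$ and work in $P=P_p$. The identity $(x^A)^z=x^Az^{1-c^A}$ and its cyclic shifts show that $\langle x^A,y^B,z^C\rangle$ is normal. Its generators are commutators and its quotient is abelian, so it equals $P'$. Furthermore,
$$
[x^A,y^B]=X^{A/a},\qquad [y^B,z^C]=Y^{B/b},\qquad [z^C,x^A]=Z^{C/c}.
$$
These elements lie in the normal subgroup $N^q$. By Lemma \ref{lemL}, $N^q=\langle X^q\rangle=\langle Y^q\rangle$ has order $r/q=h_p$, and the first commutator generates it. So $P''=N^q$.

This subgroup lies in $\langle x\rangle\cap\langle y\rangle$, so it commutes with $x$ and $y$. It also commutes with $z$, because $(Y^q)^z=Y^{qb}=Y^q$.

Since $R$ is metabelian, $Q''$ embeds in $\prod P_p''$, and it maps onto every factor. The factors are cyclic, central and of coprime orders, which proves (c).

(d) The order of $x_i$ in $R$ is $e_i$, so it remains to find the order of $x_i^{e_i}\in K$. In $L$, the elements $X=U+Y$ and $Y$ have order $r$. So does $Z=-U-2Y$, unless $p=2$ and $r>q$, when its order is $r/2$. This exception occurs precisely when $p=2$ and $h$ is even. In that case exactly one of the numbers $d_j/g$ is odd, namely $d_1/g$ in the labelling of Section \ref{secval}, while $Z$ is a power of $x_3$. This gives (d).
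\end{proof}

\begin{cor}
The group $Q$ is metabelian if and only if $3\nmid g$ and no prime factor of $g$ divides two of $d_1/g,\,d_2/g,\,d_3/g$.
\end{cor}

\begin{proof}
These conditions say that $h=1$.
\end{proof}

\section{Order of the Mennicke groups}\label{secM}

We now take $m_i=1$ and $(n_1,n_2,n_3)=(a,b,c)$, where $a,b,c$ are arbitrary integers.

\begin{theorem}\label{mennicke}
The group $M=M(a,b,c)$ is infinite if the right hand side of {\rm (\ref{formula})} is zero. Otherwise $M$ is finite, its order is given by {\rm (\ref{formula})}, and Theorem \ref{main} holds with $Q=M$.
\end{theorem}

\begin{proof}
The right hand side of (\ref{formula}) vanishes exactly when $e_1e_2e_3=0$. Up to a cyclic shift, this means that $a=1$, or that $a=-1$ and $b$ is odd. In the first case $M$ maps onto $\Z$. In the second case $M$ maps onto the infinite dihedral group, with $x$ going to a translation, $y$ to a reflection and $z$ to 1.

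Suppose that $e_1e_2e_3\neq0$. Then (\ref{hyp}) holds and the right hand side of (\ref{formula}) is $e_1e_2e_3g^2h$. By Lemma \ref{prod} and Theorem \ref{main}, it suffices to show that $x,y,z$ have finite order. For $|a|,|b|,|c|\geq2$ this is known; see \cite{W,S} or \cite[Theorem 2]{Al}.

If a parameter is zero, say $a=0$, then $x=1$. Hence $z^{d_3}=1$ and $y^{e_2}=1$.

Up to a cyclic shift, the remaining case is $a=-1$, $b$ even and nonzero, and $|c|\geq2$. (The value $c=-1$ is excluded because $e_3\neq0$.) Here $y^b$ commutes with $x$. Conjugating by $z^{-1}$, we see that $y$ commutes with $zxz^{-1}=xz^{c-1}$. As $x^y=x^{-1}$, it follows that
$$
x^2=y^{-1}z^{c-1}yz^{1-c}.
$$
One of $y$ and $z^{c-1}yz^{1-c}$ is a power of the other, so $x^2$ commutes with $y$. But $y$ inverts $x^2$, whence $x^4=1$. Then $z^{c^4-1}=1$. If $z$ has order $k$, then $y^{b^k-1}=1$, with $b^k\neq1$.
\end{proof}

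For example, if $|t|\geq2$, then
$$
|M(t,t,t)|=\big|t^{|t-1|}-1\big|^3\,(t-1)^2\,\gcd(3,t-1).
$$
Thus $|M(3,3,3)|=2^{11}$ and $|M(-2,-2,-2)|=3^9$. Also $|M(4,4,4)''|=3$, in agreement with Allcock's computation. For any $k\geq1$, the second derived subgroup of $M(1+k,1+k^2,1+k^2)$ is cyclic of order $k$.

\section{Appendix}

We keep the notation of Section \ref{secval} and the module $L$ of Lemma \ref{lemL}. We shall use the cyclic extension theorem \cite[Chapter III, Section 7]{Z}, which is also the tool of the appendix of \cite{MS}, in the following form.

\begin{lemma}\label{ext}
Let $T$ be a finite $p$-group, $t\in T$ and $0\neq\theta\in\Z_p$. Let $\Psi$ be an automorphism of $T$ of $p$-power order that fixes $t$, and such that $\Psi^\theta$ is conjugation by $t$. Then $T$ is a normal subgroup of index $p^{v(\theta)}$ in a $p$-group $\langle T,w\rangle$, where $w$ induces $\Psi$ on $T$ and $w^\theta=t$.
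\end{lemma}

\begin{proof}
Apply the usual statement to the integer $n=p^{v(\theta)}$ and the element $t^{n/\theta}$.
\end{proof}

\begin{theorem}\label{model}
For every prime $p\mid g$, the group $G$ has a quotient of order $(e_1e_2e_3g^2h)_p$.
\end{theorem}

\begin{proof}
We adjoin $x$ and $y$ to $L$ by cyclic extensions, and then introduce $z$ as a permutation. Define maps $\sigma$ and $\tau$ on $L$ by
\begin{align*}
\sigma:&\quad X\mapsto X,\qquad Y\mapsto Y-CZ,\qquad Z\mapsto Z+CZ,\\
\tau:&\quad X\mapsto X+AX,\qquad Y\mapsto Y,\qquad Z\mapsto Z-AX.
\end{align*}
Both preserve $X+Y+Z$ and move each generator by an element of $qL$. Since $q^2L=0$, they preserve the relations (\ref{L}). For the same reason, any product of two of $\sigma-1$ and $\tau-1$ is zero. So $\sigma$ and $\tau$ are commuting automorphisms with $\sigma^q=\tau^q=1$. From now on we write $L$ multiplicatively.

As $\sigma$ fixes $X$ and $\sigma^\xi=1$, Lemma \ref{ext} gives a group $D=\langle L,x\rangle$ of order $|L|\,p^{v(\xi)}$, in which $x$ induces $\sigma$ on $L$ and $x^\xi=X$.

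Extend $\tau$ to $D$ by $x\mapsto x^a$. This preserves the defining relations of $D$, because $(x^a)^\xi=X^a=X\tau$, and because $x^a$ induces $\sigma^a=\sigma$, which commutes with $\tau$. We obtain an automorphism $\Psi$ of $D$ of $p$-power order that fixes $Y$.

We claim that $\Psi^\eta$ is conjugation by $Y$. Both are trivial on $L$. On $x$, Lemma \ref{val}(d), the congruence $a^\eta\equiv1\mod q^2$ and (\ref{L}) give
$$
x\Psi^\eta=x\,x^{a^\eta-1}=xX^{a^\eta\mu}=xX^C=xZ^C,\qquad x^Y=x(Y^x)^{-1}Y=xZ^C.
$$
This proves the claim. Lemma \ref{ext} now gives a group $E=\langle D,y\rangle$ of order $|L|\,p^{v(\xi)+v(\eta)}$, in which $y$ induces $\Psi$ on $D$ and $y^\eta=Y$. Since $L=\langle X,Y\rangle$, we have $E=\langle x,y\rangle$.

In $E$ we have $x^y=x^a$ and $Z^x=Z^c$. Also, by (\ref{L}) and Lemma \ref{val}(d),
$$
ZyZ^{-1}=yZ^yZ^{-1}=yX^{-A}=yY^{-A}=yY^{-\nu}=y^{b^{-\zeta}}.
$$
Consequently, for $j,t\in\Z_p$,
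\begin{equation}\label{pass}
Z^tx=xZ^{tc},\qquad Z^ty^j=y^{jb^{-t\zeta}}Z^t.
\end{equation}
The computation (\ref{linear}) is valid in $L$, where its right hand side vanishes. So (\ref{key}) holds in $E$. Replacing $k$ by $-k$ in (\ref{key}) and putting $s=b^{-k}$, we obtain
\begin{equation}\label{close}
xy^{s^c}=y^sx^{a^s}y^{s^c-s}=y^sx^aZ^k.
\end{equation}

Let $\Omega$ be the quotient of $E\times\Z_p$ by the equivalence relation
$$
(wZ^t,k)\sim(w,k+t\zeta),\qquad t\in\Z_p,
$$
and let $\{w,k\}$ be the class of $(w,k)$. Every class has exactly one representative whose second entry is an integer $k$ with $0\leq k<p^{v(\zeta)}$. So Lemmas \ref{val}(a) and \ref{lemL} give
$$
|\Omega|=|E|\,p^{v(\zeta)}=(e_1e_2e_3g^2h)_p.
$$
Define
$$
\{w,k\}\hat x=\{wx,kc\},\qquad \{w,k\}\hat y=\{wy^{b^{-k}},k\},\qquad \{w,k\}\hat z=\{w,k+1\}.
$$
These maps are well defined, by (\ref{pass}). Their $j$-th powers send $\{w,k\}$ to
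$$
\{wx^j,kc^j\},\qquad \{wy^{jb^{-k}},k\},\qquad \{w,k+j\},
$$
respectively. The class $\{w,k\}$ depends on $k$ only modulo a fixed power of $p$. Hence $\hat x,\hat y,\hat z$ are permutations of $p$-power order, and these formulas hold for all $j\in\Z_p$.

Both $\hat y\hat z$ and $\hat z\hat y^b$ send $\{w,k\}$ to $\{wy^{b^{-k}},k+1\}$. Both $\hat z\hat x$ and $\hat x\hat z^c$ send it to $\{wx,kc+c\}$. Finally, with $s=b^{-k}$,
$$
\{w,k\}\hat x\hat y=\{wxy^{s^c},kc\},\qquad \{w,k\}\hat y\hat x^a=\{wy^sx^a,kc^a\}=\{wy^sx^aZ^k,kc\},
$$
and these agree by (\ref{close}).

Thus $P=\langle\hat x,\hat y,\hat z\rangle$ is a quotient of $G$. By Lemma \ref{prod} it is a product of three pairwise permutable cyclic $p$-groups, so it is a $p$-group.

On the classes $\{w,0\}$, the permutations $\hat x$ and $\hat y$ act as right multiplication by $x$ and $y$, which generate $E$. Applying powers of $\hat z$ then reaches every class. So $P$ is transitive on $\Omega$, and $|P|\geq|\Omega|$. Proposition \ref{upper} gives the reverse inequality.
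\end{proof}

\end{document}
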